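\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\scop}{sc}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lone}{\mathscr L_1}

\begin{document}

\title{Soft Covers and Arithmetic Mean Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaftal and Weiss proved that $(\scop I)_a\subset\scop I_a$ for every operator ideal $I$ and asked whether, or when, equality holds. We show that it can fail, and we determine exactly which arithmetic means can lie in the difference as $I$ ranges over the ideals contained in any given am-closed ideal. They are the means of nonsummable sequences that violate a cancellation property, or equivalently an explicit growth condition. Equality can fail even for strongly soft-complemented ideals, also for the arithmetic mean at infinity, but it holds for all quasi-Banach ideals. We also show that a sum of two soft-complemented ideals need not be soft-complemented.
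\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Arithmetic means govern the commutator spaces of the two-sided ideals of $B(H)$, and hence their traces, by the work of Dykema, Figiel, Weiss and Wodzicki \cite{DFWW}. In order to count traces, Kaftal and Weiss \cite{Traces} combined the arithmetic mean (am) operations with the soft interior $\se I=IK(H)$ and the soft cover $\scop I=I:K(H)$. Their commutation theorem \cite[Theorem 6.1]{Soft} gives an inclusion for each of the four pairings of a soft operation with the arithmetic or pre-arithmetic mean, and it decides when three of these are equalities. For the fourth it leaves open whether
\begin{equation}\label{eq:comm}
\scop I_a=(\scop I)_a .
\end{equation}
This holds for all $I$ precisely if the am-closure preserves soft-complementedness. In \cite[Question 2]{Survey} they ask whether \eqref{eq:comm} is true, or under what conditions. The results of \cite{Soft} give it when $I$ is countably generated or $\scop I$ is am-closed, which covers Banach ideals. Soft ideals were used again in \cite{Density,Major,PW}, but we know of no further progress on this question.

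In Section~\ref{sec:3} we show that \eqref{eq:comm} is false in general, and that every ideal not contained in the trace class contains a counterexample. Our main result, Theorem~\ref{thm:main}, locates all the possible failures. Let $N$ be any am-closed ideal, for instance $K(H)$, and let $\xi$ be a nonsummable sequence in its characteristic set. Then the two sides of \eqref{eq:comm} agree at $\xi_a$ for all $I\subset N$ if and only if the cancellation $(\xi_a)\subset I_a\Rightarrow(\xi_a)\subset I$ holds for all $I\subset N$. Both are equivalent to a growth condition on $\xi$. Consequently \eqref{eq:comm} holds for all $I$ with $\scop I_a=(\xi_a)$ if and only if $\xi$ is regular (Corollary~\ref{cor:principal}). We do not obtain the analog of this last statement for arbitrary nonprincipal values of $\scop I_a$. Cancellation itself was studied in \cite{Density}.

In Section~\ref{sec:4} we show that the am-closure and the am-$\infty$ closure of a strongly soft-complemented ideal can fail even to be soft-complemented (Theorem~\ref{thm:ssc}). This answers negatively all four questions following \cite[Proposition 4.18]{Soft}.

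Section~\ref{sec:5} gives a condition on $I$ itself. Equation \eqref{eq:comm} holds if the characteristic set of $\scop I$ is $\sigma$-compact, and as a consequence it holds for every quasi-Banach ideal. For these ideals we also settle the am-$\infty$ case (Theorem~\ref{thm:compact}). A countable intersection of $\sigma$-compact sets is not enough.

In Section~\ref{sec:6} we turn to the questions on sums in \cite[Section 5]{Soft}. A sum of two soft-complemented ideals need not be soft-complemented, and under the continuum hypothesis every ideal is a sum of two strongly soft-complemented ones.

\section{Preliminaries}\label{sec:2}

We use the notation of \cite{Soft}. All ideals are contained in $K(H)$. By \cite{Calkin}, an ideal $I$ is determined by its characteristic set $\Sigma(I)$ of $s$-number sequences. Characteristic sets are the hereditary subcones of $c_o^*$, the nonincreasing null sequences, that are invariant under the ampliations $(D_m\xi)_n=\xi_{\lceil n/m\rceil}$. We write $(\xi)$ for the ideal generated by $\diag\xi$, $F$ for the finite rank ideal, $\Lone$ for the trace class, $\omega=\langle1/n\rangle$, and $\chi_n$ for the indicator sequence of $[1,n]$. Put
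\[
S_\xi(t)=\int_0^t\xi_{\lceil s\rceil}\,ds,\quad T_\xi(n)=\sum_{j>n}\xi_j,\quad
(\xi_a)_n=\frac{S_\xi(n)}n,\quad(\xi_{a_\infty})_n=\frac{T_\xi(n)}n .
\]
The function $S_\xi$ is concave and $S_{D_m\xi}(t)=mS_\xi(t/m)\le mS_\xi(t)$. Since $D_m\xi_a\le m\xi_a$, we have $\xi_a\in\Sigma((\eta))$ if and only if $\xi_a=O(\eta)$.

Let $\Lambda$ be the set of $\alpha\in c_o^*$ with $0<\alpha_n\le1$ for all $n$. For $\xi\in c_o^*$,
\begin{align*}
\xi\in\Sigma(I_a)&\iff\xi\le\eta_a\text{ for some }\eta\in\Sigma(I),\\
\xi\in\Sigma({}_aI)&\iff\xi_a\in\Sigma(I),\\
\xi\in\Sigma(\se I)&\iff\xi\le\alpha\eta\text{ for some }\alpha\in\Lambda,\ \eta\in\Sigma(I),\\
\xi\in\Sigma(\scop I)&\iff\alpha\xi\in\Sigma(I)\text{ for all }\alpha\in\Lambda .
\end{align*}
The ideals $I_{a_\infty}$ and ${}_{a_\infty}I$ are defined in the same way from the means at infinity of summable sequences. The closures are $I^-={}_a(I_a)$ and $I^{-\infty}={}_{a_\infty}(I_{a_\infty})$, and $I$ is am-closed if $I=I^-$. The symbol $\scop I_a$ means $\scop(I_a)$, and likewise for the other operations.

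An ideal is soft-complemented if $I=\scop I$. For a sequence $\mathbf z=\langle\zeta^{(k)}\rangle$ of elements of $c_o^*$ and $f\in\N^\N$, put $\mathbf z[f]=\sup_k\zeta^{(k)}\chi_{f(k)}$. Then $I$ is strongly soft-complemented (ssc) if, whenever no term of $\mathbf z$ is in $\Sigma(I)$, there is an $f$ with $\mathbf z[f]\notin\Sigma(I)$. This restates \cite[Definition 4.4]{Soft}. We use the following facts from \cite{Soft}.
\begin{enumerate}
\item[(A)] The operations $\se$ and $\scop$ are monotone and idempotent, and $\se\scop I=\se I$, $\scop\se I=\scop I$ (Lemma 4.2).
\item[(B)] Countably generated ideals and $\Lone$ are ssc. If $I$ is ssc, then it is soft-complemented, and ${}_aI$ and ${}_{a_\infty}I$ are ssc (Propositions 4.5, 4.6, 4.12, 4.18).
\item[(C)] $(\scop I)_a\subset\scop I_a$, and the same inclusion holds for the am-closure, the mean at infinity and the am-$\infty$ closure. Also $\se I_{a_\infty}=(\se I)_{a_\infty}$ (Theorems 6.1, 6.4, 6.9, 6.10).
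\end{enumerate}

A nonzero $\xi\in c_o^*$ is regular if $\xi\ge\kappa\xi_a$ for some $\kappa>0$. In that case $S_\xi(2n)-S_\xi(n)\ge n\xi_{2n}\ge\frac\kappa2S_\xi(n)$, so with $\lambda=1+\kappa/2$,
\begin{equation}\label{eq:reg}
S_\xi(2^jn)\ge\lambda^jS_\xi(n)\qquad(n\ge1,\ j\ge0).
\end{equation}

By \cite{FK} there is an independent family of continuum many subsets of $\N$. We fix one and index it as $\{A_\alpha\}_{\alpha\in\Lambda}$. Thus $\bigcap_{\alpha\in G}A_\alpha\setminus\bigcup_{\alpha\in E}A_\alpha$ is infinite for all disjoint finite $E,G\subset\Lambda$. The next lemma produces such disjoint sets.

\begin{lemma}\label{lem:choice}
Let $u^\alpha\in c_o^*$ for $\alpha\in\Lambda$, and let $I$ be generated by the sequences $\alpha u^\alpha$. Let $\zeta\in\Sigma(\scop I)$, let $\beta\in\Lambda$, and let $E\subset\Lambda$ be finite. Then there are a finite $G\subset\Lambda\setminus E$ and $\delta\in c_o^*$ such that, for all large $m$,
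\[
\zeta\le\frac m\beta\sum_{\alpha\in G}D_mu^\alpha+\delta\sum_{\alpha\in E}D_mu^\alpha .
\]
\end{lemma}

\begin{proof}
Put $\beta'=\beta+\big(\sum_m2^{-m}\sum_{\alpha\in E}D_m\alpha\big)^{1/2}\in c_o^*$. Then $D_m\alpha=o(\beta')$ for all $m$ and all $\alpha\in E$. Since $\beta'\zeta\in\Sigma(I)$, we have $\beta'\zeta\le m\sum_{\alpha\in E\cup G}(D_m\alpha)(D_mu^\alpha)$ for some $m$ and some finite $G$ disjoint from $E$. Divide by $\beta'$, and use $D_m\alpha/\beta'\le1/\beta$ for $\alpha\in G$. The resulting inequality persists when $m$ is increased.
\end{proof}

\section{Commutation and Cancellation}\label{sec:3}

In this section $\xi\in c_o^*$ is nonsummable and $S=S_\xi$. Summable sequences play no role in \eqref{eq:comm}, because their means belong to $\Sigma(J_a)$ for every $J\ne\{0\}$. For $\theta\in c_o^*$ set
\[
\nu_\theta(n)=\min\{m\ge n\mid S(m)\ge S_\theta(n)\}.
\]
This index, and its use in the implication (iv) $\Rightarrow$ (iii) below, adapt the construction of the sequence $\widehat\xi$ in \cite[Section 6]{Density}.

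\begin{theorem}\label{thm:main}
Let $N$ be an am-closed ideal and let $\xi\in\Sigma(N)$ be nonsummable. The following are equivalent.
\begin{enumerate}
\item[(i)] For all ideals $I\subset N$, if $\xi_a\in\Sigma(\scop I_a)$ then $\xi_a\in\Sigma((\scop I)_a)$.
\item[(ii)] For all ideals $I\subset N$, if $\xi_a\in\Sigma(\scop I_a)$ then $\xi_a\in\Sigma(\scop I)$.
\item[(iii)] For all ideals $I\subset N$, if $\xi_a\in\Sigma(I_a)$ then $\xi_a\in\Sigma(I)$.
\item[(iv)] $(\xi_a)_n=O(\xi_{\nu_\theta(n)})$ for every $\theta\in\Sigma(N)$.
\end{enumerate}
\end{theorem}

For $\theta=\xi$, condition (iv) says that $\xi$ is regular. So it can fail in two ways, and each needs its own construction.

\begin{lemma}\label{lem:irregular}
If $\xi$ is not regular, there is a soft-complemented ideal $I\subset(\xi)$ with $\se(\xi_a)\subset I_a\subsetneqq(\xi_a)$.
\end{lemma}

\begin{proof}
Choose $0=n_0<n_1<\cdots$ with
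\[
n_i\xi_{n_i}=o(S(n_i))\qquad\text{and}\qquad S(n_i)\ge2iS(n_{i-1}).
\]
For $0<\eps\le1$ put $m_i(\eps)=\lceil S^{-1}(\eps S(n_i))\rceil$. Then $m_i(\eps)\le n_i$, $m_i(\eps)\to\infty$ as $i\to\infty$, and
\begin{equation}\label{eq:level}
\eps S(n_i)\le S(m_i(\eps))\le\eps S(n_i)+\xi_1 .
\end{equation}
Define
\begin{equation}\label{eq:ideal}
\Sigma(I)=\Big\{\zeta\in\Sigma((\xi))\ \Big|\ \sup_i\frac{\zeta_{m_i(\eps)}}{\xi_{n_i}}<\infty\text{ for every }0<\eps\le1\Big\}.
\end{equation}
This is a hereditary cone. Convexity of $S^{-1}$ gives $m_i(\eps/r)\le\lceil m_i(\eps)/r\rceil$, so $(D_r\zeta)_{m_i(\eps)}\le\zeta_{m_i(\eps/r)}$. Hence it is a characteristic set. If one of the suprema is infinite for $\zeta$, it remains infinite for $\alpha\zeta$ when $\alpha\in\Lambda$ decreases slowly enough. As $(\xi)$ is soft-complemented, so is $I$.

Let $\zeta\in\Sigma(I)$ and choose $C$ with $S_\zeta\le CS$. For every $\eps$,
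\[
S_\zeta(n_i)\le CS(m_i(\eps))+n_i\zeta_{m_i(\eps)}\le C\eps S(n_i)+o(S(n_i)).
\]
Thus $S_\zeta(n_i)=o(S(n_i))$, and $\xi_a\notin\Sigma(I_a)$.

It remains to show that $\alpha\xi_a\in\Sigma(I_a)$ for each $\alpha\in\Lambda$. Put $\eps_i=\max(\alpha_{n_{i-1}+1},1/i)$ and $p_i=m_i(\eps_i)$, so that $n_{i-1}<p_i\le n_i$. Let $\zeta$ be obtained from $\xi$ by lowering its entries on each interval $(p_i,n_i]$ to $\xi_{n_i}$. Then $\zeta\in c_o^*$ and $\zeta\le\xi$. For fixed $\eps$, \eqref{eq:level} gives $p_i<m_i(\eps)$ for large $i$, so $\zeta\in\Sigma(I)$. Since $\zeta=\xi$ on $(n_{i-1},p_i]$,
\[
S_\zeta(p_i)\ge S(p_i)-S(n_{i-1})\ge\tfrac12\eps_iS(n_i).
\]
Hence for $p_i\le n\le p_{i+1}$,
\[
S_\zeta(n)\ge\tfrac12\eps_iS(n_i)+\max(S(n)-S(n_i),0)\ge\tfrac12\eps_iS(n)\ge\tfrac12\alpha_nS(n).
\]
For $n\le p_1$ we have $S_\zeta(n)=S(n)$. Therefore $\alpha\xi_a\le2\zeta_a$.
\end{proof}

\begin{lemma}\label{lem:regular}
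In the setting of Theorem~\ref{thm:main}, if $\xi$ is regular and {\rm(iv)} fails, then {\rm(i)} and {\rm(iii)} fail.
\end{lemma}

\begin{proof}
Let $\theta\in\Sigma(N)$ violate (iv). Replacing $\theta$ by $\theta+\xi$, we may assume $\theta\ge\xi$. By regularity, $\liminf_n\xi_{\nu_\theta(n)}/\xi_n=0$. So we can choose $0=k_0<k_1<\cdots$ such that, with $l_i=\nu_\theta(k_i)$, $c_i=\xi_{l_i}$ and $h_i=(\theta_a)_{k_i}$, for all $i\ge1$
\[
ic_i<\xi_{k_i},\qquad l_i<k_{i+1},\qquad h_{i+1}\le\tfrac12c_i,\qquad S(k_{i+1})\ge2S_\theta(k_i).
\]
Then $k_i<l_i$ and $c_i<h_i$, and
\begin{equation}\label{eq:sums}
\sum_{j>i}h_j\le c_i,\qquad\sum_{j<i}h_jk_j\le2S_\theta(k_{i-1})\le S(k_i),\qquad ik_ic_i\le S(k_i).
\end{equation}
For $A\subset\N$, let $\xi^A$ be obtained from $\xi$ by lowering its entries on $(k_i,l_i]$ to $c_i$ for each $i\in A$, and put
\[
u^A=\xi^A+\sum_{i\in A}h_i\chi_{k_i}\in c_o^* .
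\]
The total removed from $(k_i,l_i]$ is at most $S(l_i-1)<S_\theta(k_i)=h_ik_i$, and $h_ik_i$ is the total that $h_i\chi_{k_i}$ adds to the left of that interval. Hence $S\le S_{u^A}$. For $k_{i-1}<n\le k_i$, \eqref{eq:sums} gives
\[
S_{u^A}(n)\le S(n)+2S_\theta(k_{i-1})+2nh_i\le5S_\theta(n).
\]
Thus $u^A\in\Sigma(N)$, because $N$ is am-closed. Also by \eqref{eq:sums},
\begin{equation}\label{eq:u}
\begin{aligned}
S_{u^A}(k_i)&\le3S(k_i)&&\text{if }i\notin A,\\
u^A_n&\le2c_i&&\text{if }i\in A\text{ and }n>k_i,\\
u^A_n&\le\xi_n+c_i&&\text{if }n>k_i .
\end{aligned}
\end{equation}
Since $(\xi_a)_{k_i+1}\ge\frac12\xi_{k_i}>\frac12ic_i$, we have $\xi_a\ne O(u^\N)$. So the ideal $(u^\N)$ violates (iii).

Now write $u^\alpha=u^{A_\alpha}$ and let $I\subset N$ be generated by $\{\alpha u^\alpha\}_{\alpha\in\Lambda}$. From $\alpha\xi_a\le\alpha(u^\alpha)_a\le(\alpha u^\alpha)_a$ we get $\xi_a\in\Sigma(\scop I_a)$. Put $t_i=ik_i$. By \eqref{eq:reg}, $S(k_i)/S(t_i)\to0$, so there is a $\beta\in\Lambda$ with
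\[
S(k_i)/\beta_{t_i}=o(S(t_i)).
\]
Let $\zeta\in\Sigma(\scop I)$. Apply Lemma~\ref{lem:choice} first with the empty set, and then with the finite set so obtained. This gives disjoint finite sets $E,G\subset\Lambda$, an integer $m$ and $\delta\in c_o^*$ with
\[
\zeta\le\frac m\beta\sum_{\alpha\in E}D_mu^\alpha\qquad\text{and}\qquad
\zeta\le\frac m\beta\sum_{\alpha\in G}D_mu^\alpha+\delta\sum_{\alpha\in E}D_mu^\alpha .
\]
Let $i>m$ belong to the infinite set $\bigcap_{\alpha\in G}A_\alpha\setminus\bigcup_{\alpha\in E}A_\alpha$. Use the first bound on $[1,mk_i]$ and the second on $(mk_i,t_i]$. By \eqref{eq:u} and $t_ic_i\le S(k_i)$,
\[
S_\zeta(t_i)\le\big(3m^2|E|+2m|G|\big)\frac{S(k_i)}{\beta_{t_i}}+(m+1)|E|\,\delta_{k_i}S(t_i).
\]
The right side is $o(S(t_i))$, so $\xi_a\ne O(\zeta_a)$. As $\zeta$ was arbitrary, $\xi_a\notin\Sigma((\scop I)_a)$, and (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
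Suppose (iv) fails. If $\xi$ is regular, (i) and (iii) fail by Lemma~\ref{lem:regular}. If not, (i) fails by Lemma~\ref{lem:irregular}, and (iii) fails for $I=(\xi)$. Clearly (ii) implies (i). It remains to derive (ii) and (iii) from (iv).

Assume (iv). Then $\xi$ is regular and \eqref{eq:reg} holds. For $\zeta\in c_o^*$, $\nu=\nu_\zeta(n)$ and $j\ge0$ we have $S_\zeta(2^j\nu)\le S_\zeta(n)+2^j\nu\zeta_n\le S(\nu)+2^j\nu\zeta_n$. Since $S(\nu)\ge\nu\xi_\nu$, it follows that
\begin{equation}\label{eq:key}
S_\zeta(2^j\nu)\ge2S(\nu)\quad\Longrightarrow\quad\zeta_n\ge2^{-j}\xi_\nu .
\end{equation}

For (iii), let $\xi_a\le\zeta_a$ with $\zeta\in\Sigma(I)$, and fix $j$ with $\lambda^j\ge2$. Then \eqref{eq:key} applies for every $n$, and (iv) gives $\xi_a=O(\zeta)$.

For (ii), let $\beta\in\Lambda$. Define
\begin{gather*}
j_n=\lfloor\log_2(1/\beta_n)\rfloor,\qquad\mu(n)=\min\{m\ge n\mid S(m)\ge n\},\\
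\alpha_m=\sup\{2\lambda^{-j_n}\mid2^{j_n}\mu(n)\ge m\}.
\end{gather*}
Since $j_n\to\infty$, we have $\alpha\in c_o^*$. By hypothesis, $\alpha\xi_a\le\zeta_a$ for some $\zeta\in\Sigma(I)$. For large $n$ we have $S_\zeta(n)\le n$, hence $\nu=\nu_\zeta(n)\le\mu(n)$, and so
\[
S_\zeta(2^{j_n}\nu)\ge2\lambda^{-j_n}S(2^{j_n}\nu)\ge2S(\nu).
\]
By \eqref{eq:key}, $\zeta_n\ge\beta_n\xi_{\nu_\zeta(n)}$ for large $n$. Now (iv) gives $\beta\xi_a=O(\zeta)$. Thus $\xi_a\in\Sigma(\scop I)$.
\end{proof}

\begin{corollary}\label{cor:principal}
{\rm(i)} Let $\xi\in c_o^*$ be nonsummable. Then \eqref{eq:comm} holds for every ideal $I$ with $\scop I_a=(\xi_a)$ if and only if $\xi$ is regular.

{\rm(ii)} An ideal $L$ contains an ideal violating \eqref{eq:comm} if and only if $L\not\subset\Lone$.
\end{corollary}

\begin{proof}
(i) If $\xi$ is not regular, use Lemma~\ref{lem:irregular} with (A) and (B). If $\xi$ is regular, take $N=(\xi)^-$, which contains every $I$ in question. For $\theta\in\Sigma(N)$ we have $S_\theta=O(S)$, so by \eqref{eq:reg} there is a $j$ with $\nu_\theta(n)\le2^jn$ for all $n$. Since $\xi_{2^jn}\ge\kappa2^{-j}(\xi_a)_n$, condition (iv) holds and the theorem applies.

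(ii) If $\{0\}\ne I\subset\Lone$, both sides of \eqref{eq:comm} equal $(\omega)$. If $\eta\in\Sigma(L)$ is nonsummable, put $\xi=\min(\eta,\omega)$. Were $\xi$ summable, it would be $o(\omega)$ and so eventually equal to $\eta$. Thus $S(n)\to\infty$ while $n\xi_n\le1$, and Lemma~\ref{lem:irregular} applies.
\end{proof}

\begin{example}
Let $N=K(H)$. The sequence $\xi=\langle1/\log(n+1)\rangle$ satisfies {\rm(iv)}, since $\nu_\theta(n)\le n^2$ for large $n$. For $0<p<1$, the regular sequence $\omega^p$ does not, since $\nu_\theta(n)\asymp n^{(1-q)/(1-p)}$ for $\theta=\omega^q$, $0<q<p$. Hence $\omega^p\in\Sigma(\scop I_a)\setminus\Sigma((\scop I)_a)$ for some ideal $I$.
\end{example}

\section{Strongly Soft-Complemented Ideals}\label{sec:4}

Our source of ssc ideals is an adaptation of Mathias' argument for the coideal determined by an almost disjoint family \cite{Mathias}.

\begin{lemma}\label{lem:ad}
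Let $P\ne\{0\}$ be a countably generated ideal, and let $\{\eta^\gamma\}_{\gamma\in\Gamma}\subset c_o^*$ satisfy $\min(\eta^\gamma,\eta^{\gamma'})\in\Sigma(P)$ for $\gamma\ne\gamma'$. Then $I=P+\sum_\gamma(\eta^\gamma)$ is ssc.
\end{lemma}

\begin{proof}
Recall that $(\zeta)\cap(\eta)=(\min(\zeta,\eta))$ and that the lattice of ideals is distributive. It follows that for $\zeta\in\Sigma(I)$ the set $\Gamma(\zeta)=\{\gamma\mid(\zeta)\cap(\eta^\gamma)\not\subset P\}$ is finite, and $(\zeta)\subset P+\sum_{\gamma\in\Gamma(\zeta)}(\eta^\gamma)$.

Suppose $\mathbf z[f]\in\Sigma(I)$ for all $f$. If $f\le g$ eventually, then $\mathbf z[f]\le\mathbf z[g]$ eventually, and since $F\subset P$ we get $\Gamma(\mathbf z[f])\subset\Gamma(\mathbf z[g])$. Any countably many functions are eventually dominated by a single one. Hence $\Gamma_0=\bigcup_f\Gamma(\mathbf z[f])$ is finite. The ideal $P+\sum_{\gamma\in\Gamma_0}(\eta^\gamma)$ is ssc by (B), and its characteristic set contains every $\mathbf z[f]$. So that set contains a term of $\mathbf z$, and therefore so does $\Sigma(I)$.
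\end{proof}

\begin{theorem}\label{thm:ssc}
Let $\xi\in c_o^*$ be strictly positive.
\begin{enumerate}
\item[(i)] If $\xi$ is nonsummable and $\xi=o(\xi_a)$, there is an ssc ideal $I$ with $I_a=\se(\xi_a)$. Neither $I_a$ nor $I^-$ is soft-complemented.
\item[(ii)] If $\xi$ is summable and $\xi=o(\xi_{a_\infty})$, there is an ssc ideal $I$ with $I_{a_\infty}=\se(\xi_{a_\infty})$. Neither $I_{a_\infty}$ nor $I^{-\infty}$ is soft-complemented.
\end{enumerate}
For instance, one can take $\xi=\omega$ in {\rm(i)} and $\xi_n=1/(n\log^2(n+1))$ in {\rm(ii)}.
\end{theorem}

\begin{proof}
In case (i) put $\Phi_\zeta=S_\zeta$ and $w_j=2^j$. In case (ii) put $\Phi_\zeta=T_\zeta$ and $w_j=2^{-j}$. Write $\Phi=\Phi_\xi$. In both cases $|\Phi(2n)-\Phi(n)|\le n\xi_n=o(\Phi(n))$, so $\Phi(2n)/\Phi(n)\to1$. Hence the mean $\xi'=\omega\Phi$ satisfies $D_2\xi'=O(\xi')$, and $\Sigma(\se(\xi'))$ consists of the elements of $c_o^*$ that are $o(\xi')$. Let $M={}_a(\se(\xi'))$ in case (i) and $M={}_{a_\infty}(\se(\xi'))$ in case (ii). Then
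\[
\Sigma(M)=\{\zeta\in c_o^*\mid\Phi_\zeta=o(\Phi)\}.
\]
This set contains $\alpha\xi$ for every $\alpha\in\Lambda$ but does not contain $\xi$. So $M$ is not soft-complemented, and neither is $\se(\xi')$. It suffices to find an ssc ideal $I\subset M$ such that for every $\alpha\in\Lambda$ some $\eta\in\Sigma(I)$ satisfies $\alpha\Phi=O(\Phi_\eta)$. The mean of such an $I$ is $\se(\xi')$ and its closure is $M$.

Let $n_j$ be the first $n\ge1$ with $\Phi(n)\ge w_j$ in case (i), or with $\Phi(n)\le w_j$ in case (ii). Then $\Phi(n_j)/w_j\to1$ and $n_{j+1}/n_j\to\infty$. Choose $j_0\ge3$ and integers $q_j\ge2$ for $j\ge j_0$, with $q_j\to\infty$ and $q_j^{2q_j}\le n_{j+1}/n_j$. For $j\ge j_0$ and $0\le l<q_j$ put
\[
p_{j,l}=n_jq_j^{2l},\qquad b_{j,l}=\frac{w_j}{p_{j,l}}\chi_{p_{j,l}},\qquad\rho=\sup_{j,l}2q_j^{-2}b_{j,l}.
\]
In lexicographic order, the height of the successor of $b_{j,l}$ is at most $2q_j^{-2}\le\frac12$ times the height of $b_{j,l}$. Hence the minimum of any two distinct $b_{j,l}$ is at most $\rho$.

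Choose distinct numbers $r_\alpha\in[0,1)$ for $\alpha\in\Lambda$, and define
\[
\eta^\alpha=\sup_{j\ge j_0}\alpha_{n_{j-2}}\,b_{j,\lfloor r_\alpha q_j\rfloor},\qquad I=(\rho)+\sum_{\alpha\in\Lambda}(\eta^\alpha).
\]
If $\alpha\ne\beta$, then $\lfloor r_\alpha q_j\rfloor\ne\lfloor r_\beta q_j\rfloor$ for large $j$, so $\min(\eta^\alpha,\eta^\beta)\le\rho$ eventually. By Lemma~\ref{lem:ad}, $I$ is ssc.

Let $j>j_0$ and $n_j\le n<n_{j+1}$, so that $\Phi(n)\asymp w_j$. Since $n_{i+1}\ge16n_i$ for $i\ge j_0$, in both cases
\[
\Phi_{b_{i,l}}(n)\le4\cdot2^{-|i-j|}w_j\qquad\text{for all }i,l .
\]
Thus a sequence in $c_o^*$ dominated by $\sum c_{i,l}b_{i,l}$, where $c_{i,l}\ge0$ and $\sum_lc_{i,l}\to0$, belongs to $\Sigma(M)$. This applies to $\rho$ and to every $\eta^\alpha$, so $I\subset M$. On the other hand, for every $l$ we have $\Phi_{b_{j-1,l}}(n)=w_j/2$ in case (i) and $\Phi_{b_{j+2,l}}(n)\ge w_j/8$ in case (ii). Therefore $\Phi_{\eta^\alpha}(n)\ge\alpha_nw_j/8$, and $\alpha\Phi=O(\Phi_{\eta^\alpha})$.
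\end{proof}

\section{Ideals for Which the Operations Commute}\label{sec:5}

\begin{deff}
An ideal is $\sigma$-compact if its characteristic set is a countable union of sets that are compact for pointwise convergence.
\end{deff}

If $K\subset c_o^*$ is compact, so is its hereditary hull, since it is a projection of the compact set of pairs $(\zeta,\eta)$ with $\eta\in K$, $0\le\zeta\le\eta$ and $\zeta$ nonincreasing. Hence the compact sets in the definition can be taken hereditary and increasing. For the same reason, countably generated ideals are $\sigma$-compact, and if $I$ and $J$ are $\sigma$-compact, so are $I_a$ and $I+J$.

\begin{lemma}\label{lem:compact}
{\rm(i)} Every $\sigma$-compact ideal is ssc.

{\rm(ii)} If $L$ is $\sigma$-compact, then $L_{a_\infty}$ is $\sigma$-compact or equals $\se(\omega)$.
\end{lemma}

\begin{proof}
Write $\Sigma(L)=\bigcup_kK_k$ with the $K_k$ compact, hereditary and increasing.

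(i) If $\zeta^{(k)}\notin\Sigma(L)$, then $\zeta^{(k)}\chi_{f(k)}\notin K_k$ for some $f(k)$, since $K_k$ is closed. So $\mathbf z[f]$ lies in no $K_k$.

(ii) Always $L_{a_\infty}\subset\se(\omega)$, with equality if $L\not\subset\Lone$ \cite[Lemma 4.7]{Traces}. Assume $L\subset\Lone$. For $\eta\in\Sigma(L)$ put $f_\eta(j)=\min\{n\mid T_\eta(n)\le2^{-j}\}$. These nondecreasing functions form an analytic subset of $\N^\N$. By Kechris' theorem \cite{Kechris}, an analytic subset of $\N^\N$ is either eventually dominated by one function, or contains all the branches of a nonempty tree in which every node extends to a node with infinitely many immediate successors.

In the first case there is a $\tau\in\Lambda$ with $T_\eta=O(\tau)$ for all $\eta\in\Sigma(L)$. The compact sets $\{\eta\in K_k\mid T_\eta\le k\tau\}$ cover $\Sigma(L)$, and $\eta\mapsto\eta_{a_\infty}$ is continuous on each of them. So $L_{a_\infty}$ is $\sigma$-compact.

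In the second case let $\tau\in\Lambda$, and choose a strictly increasing $g$ with $\tau_{g(j)}\le2^{-j}$. Start with two infinitely branching nodes $s,s'$ of lengths $|s|<|s'|$. Extend $s$ by an entry at least $g(|s'|)$, and then to an infinitely branching node longer than $s'$. Interchange the roles of the two nodes and repeat. This yields two branches whose maximum eventually dominates $g$. Adding the corresponding sequences gives an $\eta\in\Sigma(L)$ with $f_\eta\ge g$ eventually. For large $j$ and $g(j-1)\le n<g(j)$ we then have $\tau_n\le2^{1-j}<2T_\eta(n)$. Thus $\tau\omega\in\Sigma(L_{a_\infty})$, and $L_{a_\infty}=\se(\omega)$.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $I\ne\{0\}$ be an ideal whose soft cover is $\sigma$-compact or equal to $K(H)$.
\begin{enumerate}
\item[(i)] $\scop I_a=(\scop I)_a$, $\scop I^-=(\scop I)^-$ and $\scop I^{-\infty}=(\scop I)^{-\infty}$. These three ideals are ssc.
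\item[(ii)] $\scop I_{a_\infty}=(\scop I)_{a_\infty}$ if and only if $I_{a_\infty}\ne\se(\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $L=\scop I$. The ideal $L_a$ is $\sigma$-compact or equal to $K(H)$, so it is ssc, and $L^-$ is ssc by (B). If $L_{a_\infty}=\se(\omega)$, which includes the case $L=K(H)$, then $L^{-\infty}=\Lone$. Otherwise $L_{a_\infty}$ is ssc by Lemma~\ref{lem:compact}. In both cases $L^{-\infty}$ is ssc by (B). Now $\scop I_a\subset\scop L_a=L_a$, and (C) gives equality. The same argument applies to the two closures.

(ii) If $I_{a_\infty}=\se(\omega)$, then $\scop I_{a_\infty}=(\omega)\ne L_{a_\infty}$, as already noted in \cite{Soft}. Otherwise $L_{a_\infty}\ne\se(\omega)$, because $\se L_{a_\infty}=(\se L)_{a_\infty}\subset I_{a_\infty}$. So $L_{a_\infty}$ is ssc and we conclude as in (i).
\end{proof}

By a quasi-Banach ideal we mean an ideal that is complete for a symmetric quasi-norm.

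\begin{proposition}
Every nonzero quasi-Banach ideal satisfies the hypothesis of Theorem~\ref{thm:compact}.
\end{proposition}

\begin{proof}
Put $\phi(\xi)=\sup_n\|\diag\xi\chi_n\|_I$. We first check the known identification of the soft cover with the maximal hull (see \cite{PW}), namely $\Sigma(\scop I)=\{\xi\in c_o^*\mid\phi(\xi)<\infty\}$. Let $C$ be the constant in the quasi-triangle inequality. Each $\alpha\in\Lambda$ is dominated by $\sum_{j\ge0}(2C)^{-j}\chi_{n_j}$ for suitable $n_j$. If $\phi(\xi)<\infty$, the series $\sum_j(2C)^{-j}\diag\xi\chi_{n_j}$ converges in $I$, so $\alpha\xi\in\Sigma(I)$. If $\phi(\xi)=\infty$, choose increasing $n_j$ with $\|\diag\xi\chi_{n_j}\|_I\ge j^2$, and $\alpha\in\Lambda$ with $\alpha_{n_j}=1/j$. Then $\alpha\xi\notin\Sigma(I)$.

Let $B_k$ be the set of nonincreasing sequences $\xi$ with $0\le\xi\le k$ and $\phi(\xi)\le k$. If $\xi^{(j)}\to\xi$ pointwise, then for each $n$ we have $\xi\chi_n\le2\xi^{(j)}\chi_n$ for large $j$. So the closure of $B_k$ is a compact subset of $B_{2k}$. If all $B_k$ lie in $c_o^*$, then $\scop I$ is $\sigma$-compact. Otherwise $\phi$ is finite on a positive constant sequence, and $\scop I=K(H)$.
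\end{proof}

\begin{remark}
In \eqref{eq:ideal} it suffices to take $\eps=1/r$ with $r\in\N$. So that characteristic set is a countable intersection of $\sigma$-compact sets, and Theorem~\ref{thm:compact} does not extend to this class.
\end{remark}

\section{Sums of Soft-Complemented Ideals}\label{sec:6}

By Lemma~\ref{lem:compact}(i), $\scop(I+J)=\scop I+\scop J$ whenever both soft covers are $\sigma$-compact. The method of Lemma~\ref{lem:regular} shows that this identity is false in general.

\begin{theorem}
There are soft-complemented ideals $I$ and $J$ such that $\se(\omega)\subset I+J\subsetneqq(\omega)$. In particular, $I+J$ is not soft-complemented.
\end{theorem}

\begin{proof}
Put $k_i=2^{3^i}$. For $A\subset\N$ let $v^A$ be obtained from $\omega$ by lowering its entries on $(k_i,k_{i+1}]$ to $k_i^{-3}$ for each $i\in A$. Let $I$ and $J$ be the soft covers of the ideals generated by $\{\alpha v^{A_\alpha}\}_{\alpha\in\Lambda}$ and by $\{\alpha v^{\N\setminus A_\alpha}\}_{\alpha\in\Lambda}$. Since $\max(v^A,v^{\N\setminus A})=\omega$, we have $\se(\omega)\subset I+J\subset(\omega)$.

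Let $\zeta\in\Sigma(I)$, $\rho\in\Sigma(J)$ and $\beta_n=1/(1+\log n)$. Two applications of Lemma~\ref{lem:choice} give disjoint finite sets $E,G$, an integer $m$ and $\delta\in c_o^*$ with
\[
\zeta\le\frac m\beta\sum_{\alpha\in E}D_mv^{A_\alpha},\qquad
\rho\le\frac m\beta\sum_{\alpha\in G}D_mv^{\N\setminus A_\alpha}+m|E|\delta\omega .
\]
For large $i\in\bigcap_{\alpha\in E}A_\alpha\setminus\bigcup_{\alpha\in G}A_\alpha$ and $n=k_i^2$, we obtain
\[
\zeta_n+\rho_n=O(k_i^{-3}\log k_i)+o(1/n)=o(1/n).
\]
Hence $\omega\notin\Sigma(I+J)$.
\end{proof}

The sum of an ssc ideal and a countably generated ideal is ssc \cite[Theorem 5.7]{Soft}. Our last result shows that the extension to two ssc ideals cannot be proved in ZFC. The transfinite splitting follows the idea of Blass and Weiss \cite{BW}.

\begin{theorem}
Under the continuum hypothesis, every ideal $L$ is the sum of two ssc ideals.
\end{theorem}

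\begin{proof}
Assume $L\ne\{0\}$. List $\Sigma(L)$ as $\{\xi^\gamma\}_{\gamma<\omega_1}$ and $(c_o^*)^\N$ as $\{\mathbf z^\gamma\}_{\gamma<\omega_1}$. We construct increasing chains of countably generated ideals $I_\gamma,J_\gamma\subset L$, and increasing chains of countable sets $P_\gamma\subset c_o^*\setminus\Sigma(I_\gamma)$ and $Q_\gamma\subset c_o^*\setminus\Sigma(J_\gamma)$. Start with $I_0=J_0=F$ and $P_0=Q_0=\emptyset$, and take unions at limit ordinals.

At step $\gamma$, if no term of $\mathbf z^\gamma$ is in $\Sigma(I_\gamma)$, use (B) to choose $f$ with $\mathbf z^\gamma[f]\notin\Sigma(I_\gamma)$. Adjoin this sequence to $P_\gamma$ if it lies in $c_o^*$. Call the resulting set $P_{\gamma+1}$, and define $Q_{\gamma+1}$ in the same way from $J_\gamma$.

Write $\xi=\xi^\gamma$ and $\xi_A=\sup_{n\in A}\xi_n\chi_n$ for $A\subset\N$. Fix $\zeta\in P_{\gamma+1}$, $\rho\in\Sigma(I_\gamma)$ and $m\in\N$. We claim that $\{A\mid\zeta\le\rho+mD_m\xi_A\}$ is nowhere dense in $\{0,1\}^\N$. Given $k$, choose $n>mk$ with $\zeta_n>\rho_n$, which is possible because $\zeta\notin\Sigma(I_\gamma)$ and $F\subset I_\gamma$. Then choose $l>k$ with $m\xi_l<\zeta_n-\rho_n$. The inequality fails at $n$ for every $A$ disjoint from $(k,l]$, and the claim follows.

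Every element of $\Sigma(I_\gamma)$ is dominated by one of countably many such $\rho$. The same reasoning applies to $Q_{\gamma+1}$, $J_\gamma$ and $\N\setminus A$. By Baire's theorem there is an $A$ such that the characteristic sets of $I_{\gamma+1}=I_\gamma+(\xi_A)$ and $J_{\gamma+1}=J_\gamma+(\xi_{\N\setminus A})$ are disjoint from $P_{\gamma+1}$ and $Q_{\gamma+1}$ respectively.

Put $I=\bigcup I_\gamma$ and $J=\bigcup J_\gamma$. Since $\xi=\max(\xi_A,\xi_{\N\setminus A})$ at each step, $I+J=L$. If no term of $\mathbf z^\gamma$ is in $\Sigma(I)$, then the sequence $\mathbf z^\gamma[f]$ chosen at step $\gamma$ remains outside $\Sigma(I)$. Thus $I$ is ssc, and likewise $J$.
\end{proof}

\end{document}
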